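\documentclass[reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Ker}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ddcn}[1]{(dd^{c}#1)^{n}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the subsolution theorem]{A short proof of the
subsolution theorem for Monge-Amp\`{e}re measures that charge pluripolar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\AA hag, Cegrell, Czy\.z and Hiep proved that every measure lying below the
Monge-Amp\`{e}re measure of a function in Cegrell's class $\E$ is the
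Monge-Amp\`{e}re measure of another such function. We give a short proof of
their theorem, with arbitrary maximal boundary data. The solution is an
iterated monotone limit of Perron envelopes, which handle the regular part of
the measure, its singular part and the boundary data at the same time.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the existence of solutions to the complex
Monge-Amp\`{e}re equation $\ddcn{u}=\mu$ on a bounded hyperconvex domain
$\Omega\subset\mathbb{C}^n$, for a Radon measure $\mu\geq0$ that may charge
pluripolar sets. Point masses were treated by Lempert~\cite{lempert},
Demailly~\cite{demailly_Z} and Lelong~\cite{lelong} by means of pluricomplex
Green functions. For measures with no pluripolar part, the basic result is due
to Ko{\l}odziej~\cite{kolo_range}: a Dirichlet problem that has a bounded
subsolution has a bounded solution. \AA hag, Cegrell, Czy\.z and Hiep extended
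this to the whole domain of definition $\E$ of the Monge-Amp\`{e}re operator.
Our purpose is to give a simpler proof of their result (Theorem~4.14 in the
journal version of~\cite{ACCH}):

\bigskip

\noindent{\bf Theorem~\ref{thm_sub}.} {\em Let $w\in\E$, and let $\mu$ be a
measure with $0\leq\mu\leq\ddcn{w}$. Then for every maximal $H\in\E$ there is
a function $u\in\E$ with $\ddcn{u}=\mu$ and $w+H\leq u\leq H$.}

\bigskip

For later work on this theorem and on the related uniqueness problem,
see~\cite{ACLR,DoHiep,elgasmi}. The proof in~\cite{ACCH}, which is the only
one we know of, has three stages. The first develops the classes $\Ker(H)$: a
Xing type inequality, a comparison principle, convergence of weighted masses,
an identity principle and a Dirichlet problem. The second solves the equation
for the singular part of $\mu$, using the identity principle and a H\"older
inequality for mixed measures on pluripolar sets. The third combines this
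solution with $H$ and with the regular part of $\mu$, by means of weighted
mass estimates and a lemma on the invariance of singular parts.

We replace these stages by one local estimate for an obstacle problem
(Proposition~\ref{prop_obstacle}). Write $\mu=g^n\ddcn{w}$, and approximate
$g$ from below on $\{w=-\infty\}$ by constants $c_i$ on compact sets $K_i$.
Let $u_{k,j}$ be the largest $\varphi\in\E$ such that
\[
\varphi\leq H,\qquad \ddcn{\varphi}\geq\chi_{\{w\geq-k\}}\mu,\qquad
\varphi\leq c_iw\ \text{ on }\{\dist(\cdot,K_i)<1/j\},\ i\leq k .
\]
Then $u=\lim_k(\lim_ju_{k,j})^*$ is a solution. The estimate controls
$\ddcn{u_{k,j}}$ everywhere except on the boundaries of the neighborhoods of
the $K_i$. As $j\to+\infty$, any excess mass could only end up on the $K_i$.
This does not happen, because $u_{k,j}$ increases with $j$, and raising a
function cannot add mass on its set of poles.

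Several ingredients come from earlier work. Obstacles of the form $\tau w$ and
envelopes of subsolutions below an obstacle both occur in Section~4
of~\cite{ACCH}, at separate stages. The device of shrinking the neighborhoods
and then applying Demailly's comparison of singular masses is used in
Lemma~4.3 there, for one compact set and the weight $1$. The balayage in
Lemma~\ref{lem_perron} is the classical argument of Bedford and
Taylor~\cite{BT76,BT82}; see also~\cite{benelkourchi}. For $\alpha=0$,
Proposition~\ref{prop_obstacle} is a form of the well-known inequality for
rooftop envelopes (cf.~\cite{darvas,ACLR}). Our contribution is the observation
that this inequality, made local and with a measure $\alpha$ added, makes the
rest of the machinery unnecessary. As in~\cite{ACCH}, we take Ko{\l}odziej's
theorem for granted. We need it, and the comparison principle, only for
bounded functions on a ball. No result of~\cite{ACCH} is assumed.

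Section~\ref{sec_back} lists the facts that we quote. The obstacle problem is
studied in Section~\ref{sec_aux}, and the theorem is proved in
Section~\ref{sec_sub}.

\section{Background and definitions}\label{sec_back}

We fix a bounded domain $\Omega\subset\mathbb{C}^n$ that is hyperconvex, i.e.,
has a negative plurisubharmonic exhaustion function. We write $\chi_A$ for the
characteristic function of a set $A$, and $v^*$ for the upper semicontinuous
regularization of $v$. An inequality between measures holds \emph{on} a Borel
set if it holds for their restrictions to that set. Inequalities on open sets
are preserved under weak convergence.

The following classes are due to Cegrell. The class $\E_0$ consists of the
bounded plurisubharmonic functions on $\Omega$ with boundary limit $0$ and
finite Monge-Amp\`{e}re mass. A plurisubharmonic function $u\leq0$ is in $\E$
if, near each point, it is the limit of a decreasing sequence in $\E_0$ with
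uniformly bounded total masses. Each $u\in\E$ has a Monge-Amp\`{e}re measure
$\ddcn{u}$, which is a Radon measure and agrees with that of Bedford and Taylor
when $u$ is bounded. The functions in $\E$ whose least maximal plurisubharmonic
majorant is $0$ form the class $\Ker$. A plurisubharmonic function $u$ is in
$\Ker(H)$ if $\varphi+H\leq u\leq H$ for some $\varphi\in\Ker$.

We use the following basic properties of $\E$.

\begin{enumerate}
\item[(P1)] (\cite{cegrell_gdm,block_C2,block_Cn}.) The class $\E$ is a convex
cone containing the negative constants. A plurisubharmonic function $v\leq0$
belongs to $\E$ if it has a minorant in $\E$. For $u,v\in\E$ and $s,t\geq0$,
\[
\ddcn{(u+v)}\geq\ddcn{u},\qquad \ddcn{(tu-s)}=t^n\ddcn{u}.
\]
If $u=v$ on an open set, then $\ddcn{u}=\ddcn{v}$ there. If $H\in\E$ is
maximal, then $\ddcn{H}=0$.

\item[(P2)] (\cite{cegrell_gdm}, see the remark on p.~175 for increasing
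sequences; also~\cite{cegrell_cap}.) If $[u_j]$ is a monotone sequence in $\E$
and $u=(\lim u_j)^*$ belongs to $\E$, then $\ddcn{u_j}\to\ddcn{u}$ weakly.

\item[(P3)] (Theorem~2.1 in~\cite{cegrell_gdm}.) Every $u\in\E$ is the limit
of a decreasing sequence in $\E_0\cap C(\bar\Omega)$.

\item[(P4)] (Demailly's inequality; Proposition~4.3 in~\cite{Khue_Hiep}.) If
$u,v\in\E$ and $v$ is bounded, then
\[
\ddcn{\max(u,v)}\geq\chi_{\{u\geq v\}}\ddcn{u}+\chi_{\{u<v\}}\ddcn{v}.
\]
\end{enumerate}
If $u,v\in\E$ are bounded and $u\leq v$ on an open set $U$, then $\max(u,v)=v$
on $U$, so (P4) gives
\begin{equation}\label{eq_contact}
\ddcn{u}\leq\ddcn{v}\quad\text{on } U\cap\{u=v\}.
\end{equation}

We also use two facts about \emph{bounded} plurisubharmonic functions on a
ball $B$.

\begin{enumerate}
\item[(P5)] (Comparison principle~\cite{BT82}.) If $\ddcn{v}\leq\ddcn{u}$ on
$B$ and $\liminf_{z\to\zeta}(v-u)(z)\geq0$ for all $\zeta\in\partial B$, then
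$v\geq u$.

\item[(P6)] (Ko{\l}odziej~\cite{kolo_range}; also~\cite{kolo_mem}.) If $\psi$
has boundary limit $h\in C(\partial B)$ and $0\leq\nu\leq\ddcn{\psi}$, then
there is a bounded plurisubharmonic $v$ on $B$ with boundary limit $h$ and
$\ddcn{v}=\nu$.
\end{enumerate}

\begin{definition}
For a measure $\alpha\geq0$ and a function $f:\Omega\to[-\infty,0]$, put
\[
\B(\alpha,f)=\{\varphi\in\E:\ \varphi\leq f,\ \ddcn{\varphi}\geq\alpha\}.
\]
\end{definition}

This family shrinks when $\alpha$ increases or $f$ decreases. In products of
functions we use the convention $0\cdot(-\infty)=0$.

\section{Auxiliary results}\label{sec_aux}

The first lemma and its proof are Demailly's (\cite{demailly_Plen}; cf.\
Lemma~4.1 in~\cite{ACCH}).

\begin{lemma}\label{lem_sing}
If $u,v\in\E$ and $v\leq u$ on an open set $U$, then $\ddcn{u}\leq\ddcn{v}$ on
$A=U\cap\{v=-\infty\}$.
\end{lemma}

\begin{proof}
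Fix $0<t<1$. The functions $v_j=\max(tu-j,v)$ decrease to $v$. On the open set
$U\cap\{(1-t)v<-j\}$, which contains $A$, we have $tu-j\geq tv-j\geq v$, and so
$v_j=tu-j$. Hence $\ddcn{v_j}\geq t^n\chi_A\ddcn{u}$ on $\Omega$. Let
$j\to+\infty$, using (P2), and then let $t\to1$.
\end{proof}

In the rest of this section, $\alpha$ is a measure such that
\begin{equation}\label{eq_alpha}
0\leq\alpha\leq\ddcn{\phi}\quad\text{for some bounded plurisubharmonic
function $\phi$ on $\Omega$.}
\end{equation}

\begin{lemma}\label{lem_perron}
Let $f\leq0$ be bounded and upper semicontinuous on $\Omega$. Then
$\B(\alpha,f)$ has a largest element $u$, and $u$ is bounded. If $f$ is
continuous on an open set $U$, then $\ddcn{u}=\alpha$ on $U\cap\{u<f\}$.
\end{lemma}

\begin{proof}
After subtracting a constant we have $\phi\in\B(\alpha,f)$. By (P4), the
maximum of two members of $\B(\alpha,f)$ is a member whenever one of them is
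bounded. Choquet's lemma therefore gives an increasing sequence of bounded
members that converges almost everywhere to $u=(\sup\B(\alpha,f))^*$. We have
$\phi\leq u\leq f^*=f$, and $\ddcn{u}\geq\alpha$ by (P2). Thus $u$ is the
largest member.

Let $a\in U\cap\{u<f\}$, and choose a ball $B=\{\rho<0\}\Subset U$, where
$\rho(z)=|z-a|^2-r^2$, so small that $\max_{\bar B}u<\min_{\bar B}f$. It
suffices to show that $\ddcn{u}=\alpha$ on $B$. Take balls $B_l\Subset B$
increasing to $B$, and smooth plurisubharmonic functions $h_l$ decreasing to
$u$ near $\bar B$. For a large constant $C_l$, the function
$\max(\phi,C_l\rho)+h_l$ equals $\phi+h_l$ on $B_l$, and it has boundary limit
$h_l$ on $\partial B$. By (P6) there is a bounded plurisubharmonic $v_l$ on $B$
with boundary limit $h_l$ and $\ddcn{v_l}=\chi_{B_l}\alpha$. By (P5),
$v_l\geq v_{l+1}\geq u$. Hence $v=\lim v_l$ satisfies
\[
v\geq u\ \text{ and }\ \ddcn{v}=\alpha\ \text{ on }B,\qquad
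\limsup_{z\to\zeta}v(z)\leq u(\zeta)\ \text{ for }\zeta\in\partial B .
\]
Setting $v=u$ outside $B$, we obtain a bounded plurisubharmonic function on
$\Omega$. The maximum principle gives $v\leq\max_{\bar B}u<f$ on $B$, so
$v\leq f$ on $\Omega$. By~\eqref{eq_contact},
$\ddcn{v}\geq\ddcn{u}\geq\alpha$ on $\Omega\setminus B$. Therefore
$v\in\B(\alpha,f)$, which forces $v=u$.
\end{proof}

\begin{proposition}\label{prop_obstacle}
Let $w,H\in\E$ satisfy $\ddcn{w}\geq\alpha$ and $\ddcn{H}=0$, and let
$\tau:\Omega\to[0,1]$ be lower semicontinuous. Then
$\B(\alpha,\min(H,\tau w))$ has a largest element $u$, and $w+H\leq u\leq H$.
If $\tau$ equals a constant $c$ on an open set $U$, then
\begin{equation}\label{eq_main}
\alpha\leq\ddcn{u}\leq\alpha+c^n\ddcn{w}\quad\text{on }U.
\end{equation}
\end{proposition}

\begin{proof}
Put $f=\min(H,\tau w)$. By (P1), $w+H\in\B(\alpha,f)$. Let $[w_m]$ and $[H_m]$
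decrease to $w$ and $H$ as in (P3). The functions $f_m=\min(H_m,\tau w_m)$ are
bounded, upper semicontinuous (since $w_m\leq0$) and continuous on $U$, and
they decrease to $f$. Let $u_m$ be the largest element of $\B(\alpha,f_m)$.
The sequence $[u_m]$ decreases, and each term lies above every member of
$\B(\alpha,f)$, in particular above $w+H$. By (P1) and (P2), its limit $u$
belongs to $\B(\alpha,f)$, and so it is the largest element.

The set $U$ is covered by $\{u_m<f_m\}$, $\{u_m=H_m\}$ and $\{u_m=cw_m\}$.
Apply Lemma~\ref{lem_perron} on the first of these sets, and~\eqref{eq_contact}
on the other two. This gives
\[
\ddcn{u_m}\leq\alpha+\ddcn{H_m}+c^n\ddcn{w_m}\quad\text{on }U,
\]
and~\eqref{eq_main} follows from (P2) as $m\to+\infty$.
\end{proof}

\section{Measures dominated by a Monge-Amp\`{e}re measure}\label{sec_sub}

\begin{theorem}\label{thm_sub}
Let $w\in\E$, and let $\mu$ be a measure with $0\leq\mu\leq\ddcn{w}$. Then for
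every maximal $H\in\E$ there is a function $u\in\E$ with $\ddcn{u}=\mu$ and
$w+H\leq u\leq H$. In particular, $u\in\Ker(H)$ when $w\in\Ker$.
\end{theorem}

\begin{proof}
By the Radon-Nikodym theorem, $\mu=g^n\ddcn{w}$ for a Borel function
$0\leq g\leq1$. For each rational $c\in(0,1]$, inner regularity gives a
sequence of compact subsets of $\{w=-\infty\}\cap\{g\geq c\}$ that cover this
set up to a $\ddcn{w}$-null set. List all these compact sets as
$K_1,K_2,\ldots$, and let $c_1,c_2,\ldots$ be the corresponding rationals. The
$K_i$ may overlap or be empty, with $\dist(\cdot,\emptyset)=+\infty$. Put
\[
g_k=\max_{i\leq k}c_i\chi_{K_i},\qquad \alpha_k=\chi_{\{w\geq-k\}}\mu,\qquad
\mu_k=\alpha_k+g_k^n\ddcn{w}.
\]
The functions $g_k$ increase to $g\chi_{\{w=-\infty\}}$ almost everywhere with
respect to $\ddcn{w}$, so the measures $\mu_k$ increase to $\mu$. By (P4),
$\alpha_k\leq\ddcn{\max(w,-k)}$, so $\alpha_k$ satisfies~\eqref{eq_alpha}. Set
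\[
O_{i,j}=\{z\in\Omega:\dist(z,K_i)<1/j\},\qquad
\tau_{k,j}=\max_{i\leq k}c_i\chi_{O_{i,j}},
\]
and let $u_{k,j}$ be the largest element of
$\B(\alpha_k,\min(H,\tau_{k,j}w))$, given by Proposition~\ref{prop_obstacle}.
These functions lie between $w+H$ and $H$, increase with $j$, and decrease with
$k$. Hence the functions $u_k=(\lim_ju_{k,j})^*$ decrease to a function
$u\in\E$ with $w+H\leq u\leq H$. By (P2), it only remains to prove that
\begin{equation}\label{eq_claim}
\ddcn{u_k}=\mu_k .
\end{equation}
Fix $k$, and let $K=K_1\cup\dots\cup K_k$. Note that $K=\{g_k>0\}$ and
$\alpha_k(K)=0$. For $i\leq k$ we have $u_{k,j}\leq c_iw$ on $O_{i,j}$, and in
particular $u_{k,j}=-\infty$ on $K$.

\medskip

(a) \emph{Equality outside $K$.} Let $U\Subset\Omega\setminus K$ be open. For
large $j$ we have $\tau_{k,j}=0$ on $U$, so $\ddcn{u_{k,j}}=\alpha_k$ on $U$
by~\eqref{eq_main}. By (P2), $\ddcn{u_k}=\alpha_k=\mu_k$ on
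$\Omega\setminus K$.

\medskip

(b) \emph{The lower bound on $K$.} Lemma~\ref{lem_sing}, applied to
$u_{k,j}\leq c_iw$ on $O_{i,j}$, shows that $\ddcn{u_{k,j}}\geq c_i^n\ddcn{w}$
on $K_i$ for each $i\leq k$. Hence $\ddcn{u_{k,j}}\geq g_k^n\ddcn{w}$ on
$\Omega$. By (P2) the same holds for $u_k$, so $\ddcn{u_k}\geq\mu_k$ on $K$.

\medskip

(c) \emph{The upper bound on $K$.} Let $c$ be one of the finitely many positive
values of $g_k$, and let $z\in\{g_k=c\}$. Choose $j$ such that
$\dist(z,K_i)>1/j$ for all $i\leq k$ with $z\notin K_i$. A small open
neighborhood $U$ of $z$ is then disjoint from $O_{i,j}$ for these $i$, and
contained in $O_{i,j}$ for the other $i\leq k$. Thus $\tau_{k,j}=c$ on $U$.
Lemma~\ref{lem_sing}, applied to $u_{k,j}\leq u_k$, and~\eqref{eq_main} give
\[
\ddcn{u_k}\leq\ddcn{u_{k,j}}\leq c^n\ddcn{w}\quad\text{on }U\cap K.
\]
Countably many such sets $U$ cover $\{g_k=c\}$, so $\ddcn{u_k}\leq\mu_k$ on
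$\{g_k=c\}$. Hence this inequality holds on all of $K$.

\medskip

Together, (a), (b) and (c) prove~\eqref{eq_claim}. The last assertion of the
theorem follows from the definition of $\Ker(H)$.
\end{proof}

The statement in~\cite{ACCH} has two further parts. The first quotes Cegrell's
decomposition (Theorem~5.11 in~\cite{cegrell_gdm}): every Radon measure
$\mu\geq0$ on $\Omega$ can be written as
\begin{equation}\label{eq_dec}
\mu=f\ddcn{\phi}+\nu,
\end{equation}
with $\phi\in\E_0$, $0\leq f\in L^1_{loc}(\ddcn{\phi})$, and $\nu\geq0$ carried
by a pluripolar set. We have not used this decomposition. The second part is an
intermediate step in~\cite{ACCH}, and here it becomes a corollary.

\begin{corollary}
Let $\mu$ be decomposed as in~\eqref{eq_dec}, and suppose that
$\mu\leq\ddcn{w}$ with $w\in\E$. Then there are $\psi,v\in\E$ with
$\psi,v\geq w$, $\ddcn{\psi}=f\ddcn{\phi}$ and $\ddcn{v}=\nu$. Moreover, $\nu$
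is carried by $\{v=-\infty\}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm_sub} with $H=0$ to each term in~\eqref{eq_dec}. By (P4),
$\chi_{\{v\geq-k\}}\nu\leq\ddcn{\max(v,-k)}$ for every $k$. The left side is
carried by a pluripolar set. The right side vanishes on such sets, since
$\max(v,-k)$ is bounded~\cite{BT82}. Hence $\nu(\{v\geq-k\})=0$ for every $k$.
\end{proof}

\begin{remark}
The functions $u_k$ are ordered because the families that define them are
nested. This is why the proof needs no uniqueness theorem for unbounded
functions, and no control of total masses or of behavior at $\partial\Omega$.
\end{remark}

\end{document}
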